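# One force, one solution for the viscous Vlasov equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-time behaviour of the action minimizers of the viscous Vlasov equation, and more generally of potential mean field games on the $p$-dimensional torus, when the external potential contains a white noise. The interaction is smooth but otherwise arbitrary. The noise may be arbitrarily weak, and it need only act on $2p+2$ Fourier modes which do not depend on the interaction. We prove that, almost surely, there is a single global minimizer, all other minimizers approach it exponentially fast, and the Hopf-Lax semigroup forgets its final condition exponentially fast. This carries the theory of E, Khanin, Mazel and Sinai to the Wasserstein space. For the Vlasov equation without viscosity we prove uniqueness and convergence, without a rate, and we show that the global minimizer is the limit of the viscous ones.

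## Introduction

Let $\mathcal P$ be the space of Borel probability measures on $\mathbf T^p=\mathbf R^p/\mathbf Z^p$, with the 1-Wasserstein distance $d_1$; we write $\langle f,\mu\rangle=\int f\,d\mu$. In the Vlasov model, a cloud of particles with distribution $\mu$ has the running cost
$$F(t,\mu)=-\langle V(t,\cdot),\mu\rangle-\tfrac12\langle W*\mu,\mu\rangle ,$$
where $V$ is smooth and periodic in time, and $W$ is smooth and even. We allow more general costs, and we add a random potential $\sum_{k=1}^d e_k(x)\dot B^k_t$, where $B$ is a two-sided standard Brownian motion in $\mathbf R^d$. Our hypotheses are the following.

1) There are functions $F'(t,\mu,x)$ and $F''(t,\mu,x,y)$ such that, along every segment $\mu_z=\mu+z\eta$ in $\mathcal P$,
$$\partial_zF(t,\mu_z)=\langle F'(t,\mu_z,\cdot),\eta\rangle,\qquad \partial_zF'(t,\mu_z,x)=\langle F''(t,\mu_z,x,\cdot),\eta\rangle .$$
The functions $F,F',F''$ and all their derivatives in $x,y$ are jointly continuous and 1-periodic in $t$.

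2) The $e_k$ are smooth, and their linear span contains the cosine and the sine of each of $2\pi x_1,\dots,2\pi x_p$ and $2\pi(x_1+\dots+x_p)$.

Note that 2) is preserved if all the $e_k$ are multiplied by a small constant.

Fix a viscosity $\nu\ge0$ and a cohomology class $c\in\mathbf R^p$, and set $\mathcal A=\nu\Delta+c\cdot\nabla$. A *path* $\gamma=(m,\alpha)$ on $[s,t]$ is a continuous curve $m_r\in\mathcal P$ together with a vector field $\alpha$, such that $\int_s^t\langle|\alpha_r|^2,m_r\rangle dr<\infty$ and $\partial_rm=\mathcal A^*m-\operatorname{div}(m\alpha)$ weakly. Its action is
$$A_{s,t}(\gamma)=\int_s^t\Big[\tfrac12\langle|\alpha_r|^2,m_r\rangle+F(r,m_r)\Big]dr+\sum_k\int_s^t\langle e_k,m_r\rangle\,dB^k_r .$$
The last integral is a Riemann-Stieltjes one, since $r\mapsto\langle e_k,m_r\rangle$ is absolutely continuous. We minimize separately for each realization of $B$. Thus $B$ is a random environment known in advance, not a common noise to which the controls must be adapted.

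Let $h_{s,t}(\mu,\sigma)$ be the infimum of the action over the paths from $\mu$ to $\sigma$. A path is a *minimizer* if it attains this infimum for its own endpoints. A path on $\mathbf R$ is a *global minimizer* if it is a minimizer on every bounded interval. The Hopf-Lax operators are
$$\Lambda_{s,t}U(\mu)=\inf_{\sigma\in\mathcal P}\,[h_{s,t}(\mu,\sigma)+U(\sigma)].$$
When $\nu>0$, minimizers solve the viscous Vlasov equation, or mean field game system:
$$-\partial_tu-\mathcal Au+\tfrac12|\nabla u|^2=F'(t,m_t,x)+\sum_ke_k\dot B^k,\qquad \partial_tm=\mathcal A^*m+\operatorname{div}(m\nabla u).\tag{MFG}$$

In [4], Bessi constructs these minimizers on a finite horizon, without noise, by a time-step scheme. That paper belongs to the Aubry-Mather theory of the Vlasov equation ([13] for $\nu=0$, [3] for $\nu>0$), whose purpose is to describe minimizers over long times. Without noise, the known results are of two kinds.

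For a general autonomous $F$, the Hopf-Lax semigroup converges, but with no rate and to a limit which may depend on the final condition ([7]; see [2] for $\nu=0$). Minimizers may stay away from all stationary states ([22]). In the time-periodic case convergence can fail even for one inviscid particle ([12]).

Exponential, or "turnpike", estimates are known when $F$ is convex ([6]), when the interaction or its non-convex part is small ([8], [10]), or near a stationary state which is assumed to be stable ([9]).

Some such restriction is unavoidable. Take $p=1$, $c=0$, no noise and $F(\mu)=-b|\langle e^{2\pi ix},\mu\rangle|^2$. A unique global minimizer would be translation invariant, hence equal to the Lebesgue measure. For large $b$, however, it is cheaper to wait at the density $1+\frac12\cos2\pi x$.

We show that the weakest noise removes all these restrictions.

**Theorem 1.** *Let $\nu>0$. There is a non-random $\lambda>0$ such that, for almost every $B$, the following three points hold.*

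*1) There is exactly one global minimizer $(m^*,\alpha^*)$. It is stationary under integer time shifts, and $\alpha^*=-\nabla u^*$, where $(u^*,m^*)$ solves (MFG) on $\mathbf R\times\mathbf T^p$.*

*2) For every $\epsilon>0$ there is $C=C(B,\epsilon)$ such that every minimizer $(m,\alpha)$ on every interval $[S,T]$, whatever its endpoints, satisfies*
$$\Big\|\log\frac{m_t}{m^*_t}\Big\|_\infty+\|\alpha_t-\alpha^*_t\|_{C^2}\le Ce^{\epsilon|t|}e^{-\lambda\min(t-S,\,T-t)},\qquad S+1\le t\le T-1 .$$

*3) There are a Lipschitz function $\Psi\colon\mathcal P\to\mathbf R$ and $C=C(B)$ such that*
$$\operatorname{osc}(\Lambda_{0,T}U-\Psi)\le Ce^{-\lambda T}\qquad\forall\, T\ge1,\quad\forall\, U\in C(\mathcal P).$$

By 3), the Hamilton-Jacobi equation on $\mathcal P$ has only one Hopf-Lax solution defined for all times, up to an additive constant. This is the "one force, one solution" principle. It also holds for the Vlasov equation proper.

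**Theorem 2.** *Let $\nu=0$. For almost every $B$, the following three points hold.*

*1) There is exactly one global minimizer $(m^0,\alpha^0)$. Its particles obey $\ddot x=\nabla F'(t,m^0_t,x)+\sum_k\nabla e_k(x)\dot B^k$; in other words, it solves the forced Vlasov equation.*

*2) As $S\to-\infty$ and $T\to+\infty$, the minimizers on $[S,T]$ converge to $m^0$ in $C_{loc}(\mathbf R,\mathcal P)$, uniformly in their endpoints. Moreover, there is a Lipschitz $\Psi$ such that $\sup_U\operatorname{osc}(\Lambda_{0,T}U-\Psi)\to0$.*

*3) If $\nu_n\searrow0$ and $(m^n,\alpha^n)$ is a global minimizer for the viscosity $\nu_n$, then $m^n\to m^0$ in $C_{loc}(\mathbf R,\mathcal P)$.*

We obtain no rate in theorem 2, and neither theorem says anything about the solutions which are not minimizers.

The closest earlier results concern a single particle. They are due to Sinai [23] in the viscous case, and to E, Khanin, Mazel and Sinai [11] on the circle without viscosity. On $\mathbf T^p$, Iturriaga and Khanin [17] proved uniqueness, and [14] treats the vanishing viscosity limit. For kicked forces, Khanin and Zhang [19] proved hyperbolicity, and Iturriaga, Khanin and Zhang [18] proved exponential convergence. The papers [18] and [19] use Pesin theory, and they assume that the forced functions embed the configuration space in $\mathbf R^d$. This is impossible here, since $\mathcal P$ is infinite dimensional.

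We borrow the "narrow places" of [17], and the idea of [19] that a random linear perturbation makes a minimum non-degenerate. Our noise gives non-degeneracy only along the forced modes. To reach the other ones we use the roughness of $B$, as in the version of Norris' lemma in [16]; the modes then generate one another much as in [15]. There are two new steps. The first turns this mode-by-mode information, whose constants deteriorate very fast, into a bound on the whole difference of two minimizers. The second is a variational hole-filling argument which takes the place of Pesin theory.

In section 1 we establish the regularity of minimizers. In section 2 we build the weak KAM solutions and define the excess of a path. In section 3 we show that the excess controls the low Fourier modes, and in section 4 that it controls the whole minimizer. In section 5 we prove that the excess decays exponentially, which ends the proof of theorem 1. Theorem 2 is proven in section 6.

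## §1. Minimizers and their differences

Until section 6 we take $\nu=\frac12$; any other positive value only changes the constants. Unless otherwise stated, $C$ denotes constants which depend only on $p,c,\nu,F$ and the $e_k$. We call $\mathcal L$ the Lebesgue measure, and we set $\chi_\ell(x)=e^{2\pi i\ell\cdot x}$.

**Definitions.**

- The *block* $j\in\mathbf Z$ is $I_j=[j,j+1]$. It is *interior* to $[S,T]$ if $[j-1,j+3]\subset[S,T]$. It is *calm* if $|B_r-B_j|\le1$ on $I_j$.
- $K$ denotes any quantity $\exp(C(1+\kappa)^2)$, where $\kappa$ is the oscillation of $B$ on the time interval under consideration. We write $K_j$ when this interval is $[j-1,j+3]$. Note that $\log K_j$ has all moments.
- A random sequence is *stationary* if its $j$-th term is a fixed measurable function of the increments of $B_{j+\cdot}$. Such sequences are ergodic.
- $Z_r(x)=\sum_k(B^k_r-B^k_{r_0})e_k(x)$, where $r_0$ is chosen in the interval under consideration.

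Integrating by parts, we get
$$\sum_k\int_s^t\langle e_k,m_r\rangle dB^k_r=\langle Z_t,m_t\rangle-\langle Z_s,m_s\rangle-\int_s^t\langle\mathcal AZ+\alpha\cdot\nabla Z,m_r\rangle dr. \tag{1.1}$$
We shall use three standard facts.

(a) The equation of paths is linear in $(m,m\alpha)$, and the kinetic energy is convex and lower semicontinuous in these variables. By (1.1), the sublevels of $A_{s,t}$ are compact for the uniform convergence of $m$ and the weak convergence of $m\alpha$. Thus $h_{s,t}$ is lower semicontinuous, bounded below, and attained when finite. Infima of actions are upper semicontinuous in $B$, hence measurable.

(b) Every $\mu$ can be joined in a given time to a given smooth positive density, with kinetic energy bounded independently of $\mu$. Indeed, one takes $\alpha=0$ for half of the time and then interpolates linearly. In particular, $h_{s,t}(\cdot,\mathcal L)$ is bounded.

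(c) Let $dY=(c+\beta)dr+\sqrt{2\nu}\,d\mathsf w$, where $\mathsf w$ is a Brownian motion and $\beta$ is adapted and square integrable. Then $m_r=\operatorname{law}(Y_r)$ and $\alpha_r(y)=\mathbb E[\beta_r\mid Y_r=y]$ form a path, and $\langle|\alpha_r|^2,m_r\rangle\le\mathbb E|\beta_r|^2$.

Let $\Phi_r=F'(r,m_r,\cdot)$ for some continuous curve $m$. We say that $u$ solves
$$-\partial_ru-\mathcal Au+\tfrac12|\nabla u|^2=\Phi+\dot Z\tag{1.2}$$
if $v=u+Z$ is $C^1$ in time and smooth in space, and $-\partial_rv-\mathcal Au+\frac12|\nabla u|^2=\Phi$. The function $\varphi=e^{-u}$ then solves the first of the two linear equations
$$-\partial_r\varphi-\mathcal A\varphi+(\Phi+\dot Z)\varphi=0,\qquad \partial_r\psi-\mathcal A^*\psi+(\Phi+\dot Z)\psi=0. \tag{1.3}$$
These are shorthand for classical parabolic equations for $e^{-Z}\varphi$ and $e^Z\psi$.

Let $A^\Phi$ be the action with $F(r,\cdot)$ replaced by $\langle\Phi_r,\cdot\rangle$. If we differentiate $\langle v_r,m_r\rangle$ and use (1.1), we see that every path satisfies
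$$A^\Phi_{s,t}(m,\alpha)=\langle u_s,m_s\rangle-\langle u_t,m_t\rangle+\tfrac12\int_s^t\langle|\alpha+\nabla u|^2,m_r\rangle dr. \tag{1.4}$$

**Lemma 1.1.** *Let $\varphi>0$ solve the first equation of (1.3) on $[r,r+\frac14]$. Then $\|\varphi_r\|_{C^l}\le K\min\varphi_r$ for each fixed $l$. The same holds for a solution $\psi>0$ of the second equation on $[r-\frac14,r]$. One can replace $\frac14$ by any $\delta>0$, with constants depending on $\delta$.*

**Proof.** The equation for $\tilde\varphi=e^{-Z}\varphi$ has drift $c+\nabla Z$ and potential $\mathcal AZ+\frac12|\nabla Z|^2-\Phi$. We dilate space by $1+\kappa$ and time by $(1+\kappa)^2$. The coefficients and their space derivatives are then bounded independently of $\kappa$, so the local Harnack inequality and the interior estimates ([21]) hold with fixed constants.

A chain of $O((1+\kappa)^2)$ Harnack inequalities gives $\max\tilde\varphi_{r+1/8}\le K\min\tilde\varphi_r$. The maximum principle and the interior estimates give $\|\tilde\varphi_r\|_{C^l}\le K\max\tilde\varphi_{r+1/8}$. The proof for $\psi$ is the same. ∎

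**Lemma 1.2.** *Let $\gamma=(m,\alpha)$ be a minimizer on $[S,T]$, and let $\Phi_r=F'(r,m_r,\cdot)$. Then $\alpha=-\nabla u$ for a solution $u$ of (1.2) on $[S,T)$. On $(S,T)$, $m$ is a smooth positive density, and $\psi=me^u$ solves the second equation of (1.3). Moreover, $\|\nabla u_r\|_{C^l}\le K$ for $r\le T-\frac12$, and $K^{-1}\le m_r\le K$ for $S+\frac12\le r\le T-\frac12$.*

**Proof. Step 1.** Let $\gamma'$ have the same endpoints as $\gamma$. By (a) and hypothesis 1),
$$0\le A((1-z)\gamma+z\gamma')-A(\gamma)\le z\,[A^\Phi(\gamma')-A^\Phi(\gamma)]+O(z^2).$$
Thus $\gamma$ minimizes $A^\Phi$ with fixed endpoints.

**Step 2.** Let $J(\sigma)$ be the infimum of $A^\Phi$ over the paths from $m_S$ to $\sigma$; it is convex and lower semicontinuous. For smooth $g$, let $u^g$ solve (1.2) with $u^g_T=g$. By (1.4), $\inf_\sigma[J(\sigma)+\langle g,\sigma\rangle]=\langle u^g_S,m_S\rangle$. The Fenchel-Moreau theorem now gives
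$$A^\Phi(\gamma)=J(m_T)=\sup_g\,[\langle u^g_S,m_S\rangle-\langle g,m_T\rangle].$$
Along a maximizing sequence $g_n$, (1.4) yields $\int\langle|\alpha+\nabla u^{g_n}|^2,m_r\rangle dr\to0$. By lemma 1.1, after subtracting constants, a subsequence of $u^{g_n}$ converges on $[S,T)$, with all its space derivatives, to a solution $u$. Hence $\alpha=-\nabla u$.

**End of the proof.** Now $m$ solves a Fokker-Planck equation with smooth drift, so it is smooth and positive. The equation for $\psi$ is a direct computation. The bounds follow from lemma 1.1, since $m=\varphi\psi$ has mass one. ∎

**Lemma 1.3.** *If $t\ge s+1$, then $h_{s,t}(\mu,\sigma)\le h_{s,t}(\mu',\sigma)+Kd_1(\mu,\mu')$, where $K$ refers to the interval $[s,s+1]$.*

**Proof.** Let $(m,\alpha)$ be a minimizer from $\mu'$ to $\sigma$. On $[s,s+\frac12]$ we have $|\alpha|\le K$, and $m_r$ is the law of a diffusion $X_r$ with drift $c+\alpha$. Choose a bounded random vector $\xi$, independent of the driving Brownian motion, such that $X_s+\xi$ has law $\mu$ and $\mathbb E|\xi|=d_1(\mu,\mu')$.

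We apply (c) to $Y_r=X_r+(1-2(r-s))\xi$, whose control is $\beta=\alpha_r(X_r)-2\xi$. This gives a path from $\mu$ to $m_{s+1/2}$, which we continue with $(m,\alpha)$. By (1.1), each term of the action increases by at most $K\,\mathbb E|\xi|$. ∎

**Definitions.** Let $(m,\alpha)$ and $(m',\alpha')$ be two minimizers, and let $j$ be an interior block. We set $\eta=m-m'$, $w=u-u'$ and
$$N_j=\sup_{r\in I_j}\Big(\|\nabla w_r\|_{C^2}+\Big\|\log\frac{m_r}{m'_r}\Big\|_\infty\Big),\qquad \|\eta\|_j=\sup_{r\in I_j}\|\eta_r\|_{L^1},$$
$$y_j=\sup_{r\in I_j}\sum_{\ell\in\mathbf Z^p}(1+|\ell|)^{-p-2}|\langle\chi_\ell,\eta_r\rangle| .$$

We have $y_j\le C\|\eta\|_j$, $\|\eta\|_j\le 2N_j$ and $N_j\le K_j$. Expanding $F''$ in Fourier series, we see that $\|\Phi_r-\Phi'_r\|_{C^l}\le Cy_j$ on $I_j$ for each fixed $l$. The noise cancels in the equation for $w$:
$$-\partial_rw-\mathcal Aw+\tfrac12(\nabla u+\nabla u')\cdot\nabla w=\Phi-\Phi'. \tag{1.5}$$

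For $\tau\in(0,1)$ we set $\rho(i,j)=\tau^n$, where $n$ is the number of calm blocks between the times $i$ and $j$. Note that $\rho(i,j)\rho(j,l)\le\rho(i,l)$.

**Lemma 1.4.** *There are constants $\tau\in(0,1)$ and $C_0$ with the following property. Let $\mathcal W$ be a finite interval of interior blocks. Redefine $y_i=C_0$ for $i\notin\mathcal W$, and set $Y_j=\sum_{i\in\mathbf Z}\rho(i,j)y_i$. Then*
$$\|\eta\|_j\le CY_j,\qquad N_j\le K_jY_j\qquad\forall j\in\mathcal W .$$

**Proof. Step 1.** Let $\delta_j=\operatorname{osc}\log(\varphi_j/\varphi'_j)$; this is Hilbert's projective distance. The solution operator of (1.3) over a block does not increase this distance. Over a calm block, by lemma 1.1, its range has diameter at most a constant $C_1$. By Birkhoff's theorem [5], it then contracts the distance by the factor $\tau=\tanh(C_1/4)$. By the comparison principle, changing the potential from $\Phi$ to $\Phi'$ on $I_j$ moves the solution by at most $Cy_j$.

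Choose $C_0\ge1$ larger than $C_1/\tau$ and than all possible values of $y_j$, and set $\bar\delta_j=\min(\delta_j,C_0)$. We obtain
$$\bar\delta_j\le\rho(j,j+1)\bar\delta_{j+1}+Cy_j\qquad\forall j\in\mathcal W.$$
Since $\bar\delta_j\le y_j$ outside $\mathcal W$, iteration gives $\bar\delta_{j+2}\le CY_j$ for $j\in\mathcal W$. The same argument, forward in time, shows that $\delta'_j=\operatorname{osc}\log(\psi_j/\psi_j')$ satisfies $\min(\delta_j',C_0)\le CY_j$.

**Step 2.** If $\delta_{j+2}$ or $\delta'_j$ exceeds $C_0$, then $Y_j\ge1/C$, and the claim follows from $\|\eta\|_j\le2$ and $N_j\le K_j$.

Otherwise, the comparison principle gives $\operatorname{osc}\log(m_r/m_r')\le CY_j$ on $I_j$. Both densities have mass one, so $|\log(m_r/m_r')|\le CY_j$; this also bounds $\|\eta\|_j$. By (1.5) and the maximum principle, $w$ oscillates by at most $CY_j$ on $[j,j+2]\times\mathbf T^p$. The interior estimates for (1.5), on cylinders of radius $1/K_j$, then give $\|\nabla w_r\|_{C^2}\le K_jY_j$ on $I_j$. ∎

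## §2. Weak KAM solutions and the excess

**Definitions.**

- $D_{s,t}$ is the infimum of the numbers $D$ for which there are $f\colon\mathcal P\to\mathbf R$ and $g\colon\mathcal P\to\mathbf R\cup\{+\infty\}$ with
$$f(\mu)+g(\sigma)-D\le h_{s,t}(\mu,\sigma)\le f(\mu)+g(\sigma)+D\qquad\forall\mu,\sigma .$$
- $\check\Lambda_{s,t}U(\sigma)=\inf_\mu[U(\mu)+h_{s,t}(\mu,\sigma)]$.
- We write $f\approx f'\pm\epsilon$ if $f'+a-\epsilon\le f\le f'+a+\epsilon$ for some constant $a$.

By lemma 1.3, $D_{s,t}<\infty$ if $t\ge s+1$. Since $h_{S,T}$ is the inf-convolution of $h_{S,s}$, $h_{s,t}$ and $h_{t,T}$, the number $D_{s,t}$ does not increase when the interval is enlarged. By definition,
$$\Lambda_{s,t}U\approx\Lambda_{s,t}U'\pm2D_{s,t},\qquad\check\Lambda_{s,t}U\approx\check\Lambda_{s,t}U'\pm2D_{s,t}.\tag{2.1}$$
Here $U$ and $U'$ are bounded below and may take the value $+\infty$, provided their images are not identically $+\infty$.

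**Lemma 2.1.** *Let $s<r\le t-1$ and $\bar\mu\in\mathcal P$. If every minimizer on $[s,t]$ satisfies $d_1(m_r,\bar\mu)\le\epsilon$, then $D_{s,t}\le K\epsilon$, where $K$ refers to $[r,r+1]$.*

**Proof.** Take $f(\mu)=\inf\{h_{s,r}(\mu,\mu'):d_1(\mu',\bar\mu)\le\epsilon\}$ and $g=h_{r,t}(\bar\mu,\cdot)$, and apply lemma 1.3. ∎

**Lemma 2.2.** *For every $\epsilon>0$ there is an event of positive probability, depending only on the increments of $B$ in $[0,2]$, on which $D_{0,2}\le\epsilon$.*

**Proof.** By hypothesis 2), $e(x)=-\sum_i\cos2\pi x_i$ equals $\sum_k\xi^ke_k$ for some $\xi\in\mathbf R^d$. For $R>0$, consider the event
$$\int_0^1|B_r-B_0|^2dr<1,\qquad|B_1-B_0-R\xi|<1,\qquad\sup_{[1,2]}|B_r-B_1|<1 .$$
It is open and not empty, so it has positive probability. On this event, by (1.1), a path with kinetic energy $\mathcal K$ on $[0,1]$ satisfies
$$A_{0,1}=\mathcal K+R\langle e,m_1\rangle+O(1+\sqrt{\mathcal K}),$$
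uniformly in $R$.

Let $\sigma_\delta$ be a smooth positive density with $\langle e+p,\sigma_\delta\rangle\le\delta$. We compare a minimizer on $[0,2]$ with a path which has the same endpoints and passes through $\sigma_\delta$ at time 1. By (b) and lemma 1.3,
$$R\langle e,m_1\rangle\le R\langle e,\sigma_\delta\rangle+C_\delta .$$
For large $R$ we get $\langle e+p,m_1\rangle\le2\delta$. Hence $m_1$ is within $C\sqrt\delta$ of the Dirac mass at $0$, and lemma 2.1 applies. ∎

By the ergodic theorem, almost surely and for every $\epsilon>0$, the integers $j$ with $D_{j,j+2}\le\epsilon$ contain a set of positive density in both directions. In particular, $D_{s,t}\to0$ as $t\to+\infty$ or as $s\to-\infty$. By (2.1), the following limits exist and are uniform:
$$\Psi^+_s=\lim_{T\to+\infty}[h_{s,T}(\cdot,\mathcal L)-h_{s,T}(\mathcal L,\mathcal L)],\qquad\Psi^-_s=\lim_{S\to-\infty}[h_{S,s}(\mathcal L,\cdot)-h_{S,s}(\mathcal L,\mathcal L)].$$
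The function $\Psi_s^+$ is Lipschitz and depends only on the increments of $B$ after $s$. The function $\Psi^-_s$ is lower semicontinuous and bounded below, and depends only on the increments before $s$. Passing to the limit in the semigroup property, we get
$$\Psi^+_s=\Lambda_{s,t}\Psi^+_t+\text{const},\qquad\Psi^-_t=\check\Lambda_{s,t}\Psi^-_s+\text{const}.\tag{2.2}$$

**Definition.** The *excess* of a path $\gamma$ on $[s,t]$ is
$$E_{s,t}(\gamma)=\Psi^-_s(m_s)+A_{s,t}(\gamma)+\Psi^+_t(m_t)-G_{s,t},$$
where the constant $G_{s,t}$ is chosen so that $\inf E_{s,t}=0$.

**Proposition 2.3.** *Let $S<s<t<T$.*

*1) Every path on $[S,T]$ satisfies $E_{s,t}(\gamma)\le E_{S,T}(\gamma)$; the same holds if $S=s$ or $t=T$.*

*2) Every minimizer on $[S,T]$ satisfies $E_{s,t}(\gamma)\le4D_{S,s}+4D_{t,T}$.*

*3) The global minimizers are the paths whose excess vanishes on every interval. Any sequence of minimizers on intervals which exhaust $\mathbf R$ has a subsequence converging to a global minimizer. In particular, global minimizers exist.*

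**Proof.** Point 1) follows from (2.2).

As for 2), the restriction of $\gamma$ to $[s,t]$ minimizes the sum of $A_{s,t}$, the initial cost $h_{S,s}(m_S,\cdot)$ and the final cost $h_{t,T}(\cdot,m_T)$. By (2.1) and (2.2), these two costs are $\approx\Psi^-_s\pm2D_{S,s}$ and $\approx\Psi^+_t\pm2D_{t,T}$ respectively.

A path of zero excess is clearly a minimizer. The rest of 3) follows from 2), because $E_{s,t}$ is lower semicontinuous and has compact sublevels. ∎

## §3. The excess controls the low modes

We begin with the forced modes. The following lemma holds for all paths, minimizing or not.

**Lemma 3.1.** *There is a stationary sequence $M_j\ge1$, with $\mathbb P(M_j>x)\le C/x$, such that the following holds. If two paths on $I_j$ have excess at most $E$, then for every $k$ and every dyadic interval $J\subset I_j$,*
$$\Big|\frac1{|J|}\int_J\langle e_k,m_r-m_r'\rangle dr\Big|\le|J|^{-3/2}\sqrt{8M_jE}.$$

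**Proof.** Let $j=0$, and fix $k$ and $J$. Let $\xi$ be the increment of $B^k$ over $J$, divided by $|J|^{1/2}$. It is a standard Gaussian, independent of the bridge of $B^k$ over $J$ and of all the other increments. We condition on these data, which determine $\Psi^-_0$ and $\Psi^+_1$.

The action depends on $\xi$ only through the term $\xi X(\gamma)$, where
$$X(\gamma)=|J|^{-1/2}\int_J\langle e_k,m_r\rangle dr,\qquad|X|\le C .$$
Thus $G_{0,1}=G(\xi)$, where $G$ is concave and $C$-Lipschitz. In particular, $-G''$ is a positive measure of mass at most $2C$. The quantity
$$M_{k,J}=\sup_{x>0}x^{-2}\,[2G(\xi)-G(\xi+x)-G(\xi-x)]$$
is at most twice the Hardy-Littlewood maximal function of $-G''$ at $\xi$. Since $\xi$ has a bounded density, $\mathbb P(M_{k,J}>x)\le C/x$.

If $\gamma$ and $\gamma'$ have excess at most $E$, then for $x>0$
$$G(\xi+x)\le G(\xi)+E+xX(\gamma),\qquad G(\xi-x)\le G(\xi)+E-xX(\gamma').$$
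We add these inequalities, optimize in $x$, and exchange the two paths. This gives $|X(\gamma)-X(\gamma')|^2\le8M_{k,J}E$. It remains to set $M_0=\max(1,\sup_{k,J}|J|^2M_{k,J})$; the tail estimate follows from a union bound, since $\sum_J|J|^2<\infty$. ∎

The next lemma is a pathwise version of Norris' lemma, in the spirit of [16]. No adaptedness is required.

**Lemma 3.2.** *There is a stationary sequence $R_j\ge1$, with $\log R_j\in L^2$, such that the following holds. Let $y\in C^1(I_j)$ satisfy*
$$y'(r)=a(r)+\sum_kb_k(r)(B^k_r-B^k_j).$$
*Suppose that $|y|$, $|b_k|$ and the Lipschitz constants of $a$ and $b_k$ are at most $Q$. Then*
$$\sup|b_k|\le R_j\,(\sup|y|)^{1/17}Q^{16/17}.$$

**Proof. Step 1.** Let $j=0$. Let $R'$ be the supremum of $|J|^{3/4}/\operatorname{osc}_J(\xi\cdot B)$ over the dyadic intervals $J\subset I_0$ and the unit vectors $\xi$. We claim that $\mathbb P(R'>x)\le Cx^{-5}$.

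Divide $J$ into $5d$ equal parts. The increments of $B$ over them form five independent $d\times d$ matrices, each equal to $(|J|/5d)^{1/2}$ times a standard Gaussian matrix. The least singular value of a standard Gaussian matrix is below $\epsilon$ with probability at most $C\epsilon$, because in that case some row is within $\sqrt d\,\epsilon$ of the span of the other ones. Hence
$$\mathbb P\big(\exists\,\xi:\ \operatorname{osc}_J(\xi\cdot B)<|J|^{3/4}/x\big)\le C|J|^{5/4}x^{-5}.$$
Summing over $J$ proves the claim.

**Step 2.** Let $H$ be one plus the $\frac13$-Hölder seminorm of $B$ on $I_0$, and let $\delta\le1$ be a power of 2. The $\frac13$-Hölder seminorm of $y'$ is at most $CQH$. The mean value theorem on intervals of length $\delta^3$ gives
$$\sup|y'|\le2\delta^{-3}\sup|y|+CQH\delta .$$
If $r_0,r,r'$ lie in a dyadic interval of length $\delta$, then
$$y'(r)-y'(r')=b(r_0)\cdot(B_r-B_{r'})+O(QH\delta).$$
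By the last two formulas and the definition of $R'$,
$$|b(r_0)|\le CR'H\,(\delta^{-4}\sup|y|+Q\delta^{1/4}).$$
We conclude by taking $\delta$ comparable to $(\sup|y|/Q)^{4/17}$, or $\delta\to0$ if $y\equiv0$. ∎

Let $\mathcal K$ be the set formed by the coordinate vectors of $\mathbf Z^p$, the vector $\mathbf 1=(1,\dots,1)$, and their opposites. By hypothesis 2), if $q\in\mathcal K$, then $\chi_q$ is a complex linear combination of the $e_k$. Moreover,
$$\nabla\chi_q\cdot\nabla\chi_\ell=-4\pi^2(q\cdot\ell)\,\chi_{\ell+q}.\tag{3.1}$$
We call $\ell\to\ell+q$ a *move* if $q\in\mathcal K$ and $q\cdot\ell\neq0$.

**Lemma 3.3.** *Let $0<|\ell|_\infty\le n$. Then $\ell$ or $-\ell$ is reached from $\mathbf 1$ by at most $(2p+2)n$ moves, through vectors of sup norm at most $2n+1$.*

**Proof.** We may suppose that $\mathbf 1\cdot\ell\ge0$. By adding coordinate vectors we go from $\mathbf 1$ to $\ell+(n+1)\mathbf 1$; these are moves, since all the entries stay positive. Then we subtract $\mathbf 1$ a total of $n+1$ times; these are moves, since $\mathbf 1\cdot(\ell+i\mathbf 1)>0$ for $i\ge1$. ∎

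**Proposition 3.4.** *There is a stationary sequence $\tilde K_j\ge2$, with $\log\tilde K_j\in L^2$, such that the following holds. Let two minimizers have excess at most $E$ on an interior block $I_j$. Then, for all $n\ge1$ and $\epsilon\in(0,1)$,*
$$y_j\le Cn^{-2}\|\eta\|_j+\epsilon N_j+(\tilde K_jn/\epsilon)^{C^n}\sqrt E. \tag{3.2}$$

**Proof.** We drop the index $j$, and we let $\tilde K$ denote any quantity $(2KRM)^C$. We set
$$[f]=\sup_{r\in I_j}|\langle f,\eta_r\rangle|,\qquad\bar N=N+\sqrt E,\qquad z=\sqrt E/\bar N\le1 .$$
We may suppose that $\bar N>0$.

**Step 1.** If $g$ is $C^1$ in time and $C^2$ in space, then
$$\frac d{dr}\langle g,\eta\rangle=\langle\partial_rg+\mathcal Ag-\nabla u\cdot\nabla g,\eta\rangle-\langle\nabla w\cdot\nabla g,m'\rangle. \tag{3.3}$$
The right hand side is at most $K(\|\partial_rg\|_\infty+\|g\|_{C^2})N$ in absolute value.

Now let $f$ be smooth and independent of time. Since $u=v-Z$, (3.3) shows that $y=\langle f,\eta\rangle$ has the form required in lemma 3.2, with
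$$a=\langle\mathcal Af-\nabla v\cdot\nabla f,\eta\rangle-\langle\nabla w\cdot\nabla f,m'\rangle,\qquad b_k=\langle\nabla e_k\cdot\nabla f,\eta\rangle .$$
By (1.2) we have $|\partial_r\nabla v|\le K$, and by (1.5) we have $|\partial_r\nabla w|\le KN$. Using (3.3) once more, together with the equation of $m'$, we see that we can take $Q=K\|f\|_{C^4}\bar N$.

We apply lemma 3.2 to the real and imaginary parts of $\chi_\ell$. By (3.1), every move with $|\ell|_\infty\le2n+1$ satisfies
$$[\chi_{\ell+q}]/\bar N\le\tilde Kn^4\,\big([\chi_\ell]/\bar N\big)^{1/17}. \tag{3.4}$$

**Step 2.** By (3.3), $r\mapsto\langle e_k,\eta_r\rangle$ is $KN$-Lipschitz. Thus lemma 3.1 gives $[e_k]\le\delta^{-3/2}\sqrt{8ME}+KN\delta$ for every dyadic length $\delta$. Taking $\delta$ comparable to $z^{2/5}$, we get
$$[\chi_{\mathbf 1}]/\bar N\le\tilde Kz^{2/5}.$$

**End of the proof.** We iterate (3.4) along the moves of lemma 3.3. Since $[\chi_{-\ell}]=[\chi_\ell]$ and $[\chi_0]=0$, we obtain
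$$\max_{|\ell|_\infty\le n}[\chi_\ell]\le(\tilde Kn^4)^2z^\vartheta\bar N,\qquad\vartheta=17^{-(2p+3)n}.$$
The modes with $|\ell|_\infty>n$ contribute at most $Cn^{-2}\|\eta\|_j$ to $y_j$. Hence
$$y_j\le Cn^{-2}\|\eta\|_j+Pz^\vartheta\bar N,\qquad P=C(\tilde Kn^4)^2 .$$
If $Pz^\vartheta\le\epsilon$, the last term is at most $\epsilon N+\sqrt E$. Otherwise $z>(\epsilon/P)^{1/\vartheta}$, and the last term is at most $P\sqrt E/z\le P(P/\epsilon)^{1/\vartheta}\sqrt E$. In both cases (3.2) follows. ∎

## §4. The excess controls the minimizer

The constant in (3.2) is doubly exponential in $n$. This is affordable, because $n$ need only be of the order of the square root of the waiting time for calm blocks, and this time has exponential tails.

**Proposition 4.1.** *There are $\beta>0$ and a stationary sequence $\Gamma_j\ge1$, with $\log\Gamma_j=o(|j|)$ almost surely, such that the following holds. Consider two minimizers and a finite interval $\mathcal W$ of interior blocks. For $i\in\mathcal W$, let $E_i$ be an upper bound for both excesses on $I_i$; for $i\notin\mathcal W$, let $E_i=1$. Then*
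$$N_j^2\le\Gamma_j\sup_{i\in\mathbf Z}e^{-\beta|i-j|}E_i\qquad\forall j\in\mathcal W. \tag{4.1}$$

**Proof. Step 1.** We set $\Sigma_j=\sum_i\rho(i,j)^{1/2}$. The blocks are calm independently, with a probability $\pi_0>0$. Hence $\Sigma_j$ is bounded by a sum of geometric random variables with summable coefficients, and it has a finite exponential moment.

In (3.2) we take
$$n_j=\lceil C\sqrt{\Sigma_j}\,\rceil,\qquad\epsilon_j=(4K_j\Sigma_j)^{-1},$$
with $C$ large and $K_j$ as in lemma 1.4. By that lemma,
$$y_j\le\frac{Y_j}{2\Sigma_j}+H_j\sqrt{E_j},\qquad H_j=C_0+(\tilde K_jn_j/\epsilon_j)^{C^{n_j}}. \tag{4.2}$$
This inequality also holds for $j\notin\mathcal W$, where $y_j=C_0$ and $E_j=1$.

The random variable $C^{n_j}$ has all moments. By Cauchy-Schwarz, $\log H_j$ is integrable, and so $\log H_j=o(|j|)$ almost surely.

**Step 2.** Fix $j\in\mathcal W$, and set $\mathcal Y=\sup_l\rho(j,l)^{1/2}y_l$. This is finite, because the $y_l$ are bounded. For every $i$,
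$$\rho(j,i)^{1/2}Y_i\le\sum_l\rho(i,l)^{1/2}\rho(j,l)^{1/2}y_l\le\Sigma_i\,\mathcal Y .$$
We multiply (4.2), written at $i$, by $\rho(j,i)^{1/2}$, and we take the supremum over $i$. This gives
$$\mathcal Y\le\tfrac12\mathcal Y+\sup_i\rho(j,i)^{1/2}H_i\sqrt{E_i}.$$
Since $N_j\le K_jY_j\le K_j\Sigma_j\mathcal Y$, formula (4.1) holds with
$$\Gamma_j=(2K_j\Sigma_j\Gamma_j')^2,\qquad\Gamma'_j=\sup_i\rho(j,i)^{1/2}H_i\,e^{\beta|i-j|/2}.$$

**End of the proof.** We choose $\beta=\pi_0|\log\tau|/2$. By the law of large numbers, $\rho(j,i)^{1/2}=e^{-\beta|i-j|+o(|i|)}$ for fixed $j$; thus $\Gamma_j'$ is finite.

The increments of $\log\Gamma_j'$ are stationary and bounded, so $j^{-1}\log\Gamma'_j$ converges almost surely as $j\to\pm\infty$. The limit is zero, because by stationarity it is zero in probability. Finally, $\log K_j$ and $\log\Sigma_j$ are integrable, hence $o(|j|)$. ∎

**Corollary 4.2.** *Almost surely, the global minimizer is unique.*

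**Proof.** By proposition 2.3, two global minimizers have zero excess on every block. Letting $\mathcal W$ increase to $\mathbf Z$ in (4.1), we get $N_j=0$ for all $j$. ∎

## §5. Exponential decay of the excess

From now on, the second minimizer is the global one, $\gamma^*=(m^*,\alpha^*)$. Thus $\eta=m-m^*$ and $w=u-u^*$.

**Definition.** Let $\theta(r)\in[0,1]$ be continuous, and affine on each block; we call $\theta'_j$ its slope on $I_j$. Let $\zeta=-\nabla\Delta^{-1}\eta$, so that $\operatorname{div}\zeta=-\eta$. We define $\gamma^\theta=(m^\theta,\alpha^\theta)$ by
$$m^\theta=m^*+\theta\eta,\qquad m^\theta(\alpha^\theta-\alpha^*)=-\theta m\nabla w+\theta'\zeta .$$

By linearity, $\gamma^\theta$ is a path. The next lemma says that, to second order, an excursion from $\gamma^*$ to $\gamma$ and back costs little if it is made slowly.

**Lemma 5.1.** *There is an increasing function $\varpi$, depending only on $F$ and tending to $0$ at $0$, such that the following holds. Let $s<t$ be integers, and let $\theta(s)=\theta(t)=0$. Suppose that the blocks $j=s,\dots,t-1$ are interior and satisfy $N_j\le1$. Then*
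$$A_{s,t}(\gamma^\theta)-A_{s,t}(\gamma^*)\le\sum_{j=s}^{t-1}K_j\big(\theta_j'^2+\varpi(N_j)\big)N_j^2 .$$

**Proof.** We apply (1.4) to $u^*$ and $\Phi^*_r=F'(r,m^*_r,\cdot)$. The difference of the two actions is the time integral of
$$\mathcal E=\int_{\mathbf T^p}\frac{|\theta m\nabla w-\theta'\zeta|^2}{2m^\theta}dx+\big[F(r,m^\theta)-F(r,m^*)-\theta\langle\Phi^*,\eta\rangle\big].$$

Set $g=\langle w,\eta\rangle$. By (1.5) and the equations of $m$ and $m^*$, we have the identity of Lasry and Lions [20]:
$$g'=-\tfrac12\langle|\nabla w|^2,m+m^*\rangle-\langle\Phi-\Phi^*,\eta\rangle. \tag{5.1}$$

On $I_j$, the ratios $m/m^\theta$ and $m^*/m$ are $1+O(N_j)$. Moreover, $m^\theta\ge1/K_j$, $\|\zeta\|_{L^2}\le K_jN_j$ and $|\theta'|\le1$. Since $\int\nabla w\cdot\zeta\,dx=g$, the first term of $\mathcal E$ is at most
$$\frac{\theta^2}4\langle|\nabla w|^2,m+m^*\rangle-\theta\theta'g+K_j(\theta'^2N_j^2+N_j^3).$$

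By the uniform continuity of $F''$, for $z\in[0,1]$ we have
$$\langle F'(r,m^*+z\eta,\cdot)-\Phi^*,\eta\rangle=z\langle\Phi-\Phi^*,\eta\rangle+O(\varpi(N_j)N_j^2).$$
Integrating in $z$ from $0$ to $\theta$, we see that the second term of $\mathcal E$ equals $\frac{\theta^2}2\langle\Phi-\Phi^*,\eta\rangle+O(\varpi(N_j)N_j^2)$.

We may suppose that $\varpi(x)\ge x$. By (5.1) we conclude that
$$\mathcal E\le-\tfrac12(\theta^2g)'+K_j(\theta'^2+\varpi(N_j))N_j^2 .$$
The first term on the right integrates to zero. ∎

**Definition.** Let $\Theta_j=K_j\Gamma_j$, with $K_j$ as in lemma 5.1. Given $L\in\mathbf N$ and $\delta\in(0,1)$, we say that $s\in\mathbf Z$ is *good* if
$$\sum_{j=s-L}^{s-1}\Theta_j^{-1}\ge16,\qquad\sum_{j=s}^{s+L-1}\Theta_j^{-1}\ge16,$$
$$\max_{s-L\le j<s+L}\Gamma_j\delta\le1,\qquad\sum_{j=s-L}^{s+L-1}\Theta_j\,\varpi\big(\sqrt{\Gamma_j\delta}\big)\le\frac18 .$$

By the ergodic theorem, the first two conditions hold with probability close to one if $L$ is large. For fixed $L$, so do the last two if $\delta$ is small. We fix non-random $L$ and $\delta$ such that $\mathbb P(s\text{ is good})>\frac45$ and $e^{-\beta L}\le\frac12$.

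The *tent* at a good $s$ is the function $\theta$ which is $1$ at $s$, vanishes outside $(s-L,s+L)$, and has slopes proportional to $\Theta_j^{-1}$ on each side of $s$. On each side, $\sum\theta_j'^2\Theta_j=(\sum\Theta_j^{-1})^{-1}\le\frac1{16}$. Therefore lemma 5.1 has the following consequence:
$$\text{if }\bar E\le\delta\text{ and }N_j^2\le\Gamma_j\bar E\text{ for }s-L\le j<s+L,\text{ then }A(\gamma^\theta)-A(\gamma^*)\le\tfrac14\bar E. \tag{5.2}$$

**Proposition 5.2.** *Let $\lambda_0=\frac{\log2}{20(2L+1)}$. Almost surely, for every $\epsilon>0$ there is $T_0$ with the following property. If $r$ and $T\ge T_0+\epsilon|r|$ are integers, then every minimizer $\gamma$ on $[r-T,r+T]$ satisfies $N_r^2\le\Gamma_re^{-2\lambda_0T}$.*

**Proof. Step 1.** Let $n_0=\lfloor T/2\rfloor$. Since $|r|\le T/\epsilon$, the ergodic theorem allows us to choose $T_0$ so large that the following hold.

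- Each of the intervals $[r-T,r-n_0]$ and $[r+n_0,r+T]$ contains some $[j,j+2]$ with $D_{j,j+2}\le\delta/8$.
- At least three quarters of the integers of $[r-T/4,r]$, and of $[r,r+T/4]$, are good.

Enlarging $T_0$, we can also suppose that $e^{-\beta T/4}\le\delta$, and that there are at least $T/10$ integers $n\in(L,T/4-L-1]$ for which both $r-n$ and $r+n$ are good.

**Step 2.** We set $\varepsilon_n=E_{r-n,r+n}(\gamma)$ for $1\le n\le n_0$, and $\varepsilon_n=1$ for $n>n_0$. By proposition 2.3, this sequence is non-decreasing and $\varepsilon_{n_0}\le\delta$. We define
$$\bar E_l=\sup_{n\ge l}e^{-\beta(n-l)}\varepsilon_n .$$
This sequence is non-decreasing too, and
$$\bar E_l\le\delta\ \text{ for }l\le T/4,\qquad\bar E_{n-L}\le\max(\varepsilon_n,\tfrac12\bar E_n). \tag{5.3}$$

We apply proposition 4.1 with $\mathcal W=\{r-n_0,\dots,r+n_0-1\}$ and $E_i=\varepsilon_{|i-r|+1}$. This is allowed, because $\gamma^*$ has zero excess. Since $|i-j|\ge|i-r|-|j-r|$, we get
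$$N_j^2\le\Gamma_j\bar E_{|j-r|+1}\qquad\forall j\in\mathcal W. \tag{5.4}$$

**Step 3.** Let $n$ be one of the integers of step 1, and let $\theta$ be the sum of the tents at $r-n$ and $r+n$; their supports are disjoint. The path $\gamma^\theta$ has the same positions as $\gamma$ at the times $r\pm n$, and the same positions as $\gamma^*$ at the times $r\pm(n+L)$.

The first inequality below holds because $\gamma$ is a minimizer, and the second one by point 1) of proposition 2.3. The equality holds because $\gamma^*$ has zero excess. The last inequality follows from (5.2), (5.3) and (5.4).
$$\varepsilon_n\le E_{r-n,r+n}(\gamma^\theta)\le E_{r-n-L,\,r+n+L}(\gamma^\theta)=A(\gamma^\theta)-A(\gamma^*)\le\tfrac12\bar E_{n+L+1}.$$
By (5.3) we deduce that
$$\bar E_{n-L}\le\tfrac12\bar E_{n+L+1}.$$

**End of the proof.** Among the integers of step 1 we can select at least $T/(10(2L+1))$ whose mutual distances are at least $2L+1$. Applying the last inequality at each of them, we get $\bar E_1\le e^{-2\lambda_0T}$. The thesis follows from (5.4) with $j=r$. ∎

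**End of the proof of theorem 1.** Existence and uniqueness in point 1) are proposition 2.3 and corollary 4.2, while (MFG) comes from lemma 1.2. The global minimizer is the limit of any measurable selection of minimizers from $\mathcal L$ to $\mathcal L$ on $[-n,n]$, so it is measurable. It is stationary by uniqueness.

For point 2), let $r=\lfloor t\rfloor$, and let $T'$ be the largest integer such that $[r-T',r+T']\subset[S,T]$. If $T'\ge T_0+\epsilon|r|$, we use proposition 5.2. Otherwise lemma 1.2 bounds the left hand side of 2) by
$$K_r\le K_re^{\lambda_0(T_0+\epsilon|r|)}e^{-\lambda_0T'} .$$
Since $\log\Gamma_r$ and $\log K_r$ are $o(|r|)$ and $\epsilon$ is arbitrary, point 2) holds with the rate $\lambda_0$.

For point 3), we apply 2) on $[0,T]$ at the time $r=\lfloor T/2\rfloor$, with $\epsilon$ small. By lemma 2.1 with $\bar\mu=m^*_r$, we get $D_{0,T}\le C(B)e^{-\lambda_0T/4}$. By (2.1) and (2.2),
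$$\operatorname{osc}(\Lambda_{0,T}U-\Psi^+_0)\le4D_{0,T}.$$
Thus the theorem holds with $\Psi=\Psi_0^+$ and $\lambda=\lambda_0/4$. ∎

## §6. The Vlasov equation without viscosity

For $\nu=0$, facts (a) and (c) are unchanged, and (b) holds because we can move the particles along segments. By the superposition principle ([1], theorem 8.2.1), every path is the family of time marginals of a probability measure $P$ on curves, concentrated on the solutions of $\dot x=c+\alpha_r(x)$. The next lemma takes the place of lemma 1.2.

**Lemma 6.1.** *Let $\nu=0$, let $\gamma$ be a minimizer on an interval of length at least one, and let $\Phi_r=F'(r,m_r,\cdot)$. Then, for $P$-almost every curve, the function $q_r=\dot x_r-\nabla Z_r(x_r)$ satisfies*
$$\dot q_r=\nabla\Phi_r(x_r)-\nabla^2Z_r(x_r)\dot x_r, \tag{6.1}$$
*and $|\dot x|\le K$ on each unit subinterval. In particular, lemma 1.3 holds for $\nu=0$.*

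**Proof.** By step 1 of lemma 1.2, $\gamma$ minimizes $A^\Phi$ with fixed endpoints. Now $A^\Phi(\gamma)$ is the $P$-average of the one-particle action, whose Lagrangian is, up to a total derivative,
$$\tfrac12|\dot x-c|^2+\Phi_r(x)-\nabla Z_r(x)\cdot\dot x .$$
Let us replace each curve, measurably, by a minimal one with the same endpoints. By (c), this would lower $A^\Phi$ unless almost every curve is already minimal. Formula (6.1) is the Euler-Lagrange equation.

On a unit interval, comparison with a segment gives $\int|\dot x|^2\le K$. By (6.1), $q$ then oscillates by at most $K$, and hence $|\dot x|\le K$. The proof of lemma 1.3 now applies, with $X$ of law $P$. ∎

**Lemma 6.2.** *For $0<\nu\le1$, the bound $\|\nabla u_r\|_\infty\le K$ of lemma 1.2, and therefore lemma 1.3, hold with $K$ independent of $\nu$.*

**Proof.** This is the classical semiconcavity estimate. Let $\Omega(r)\ge0$ be the maximum of $\partial^2_\xi v(r,x)$ over $x\in\mathbf T^p$ and the unit vectors $\xi$. By periodicity, $|\nabla v_r|\le C\Omega(r)$. We differentiate (1.2) twice in the direction $\xi$; the function $\omega=\partial_\xi^2v$ satisfies
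$$-\partial_r\omega-\mathcal A\omega+\nabla u\cdot\nabla\omega+(\omega-\partial_\xi^2Z)^2\le\partial_\xi^2(\Phi-\mathcal AZ)+\nabla u\cdot\nabla\partial_\xi^2Z .$$
At a maximum point this gives $-\Omega'\le K-\frac12\Omega^2$ for almost every $r$. Thus $\Omega(r)\le K$, whatever the value of $\Omega(r+\frac14)$. The proof of lemma 1.3 uses no other bound on $\alpha$. ∎

**End of the proof of theorem 2.** Section 2 and lemma 3.1 rely only on (a), (b) and lemma 1.3, so they hold for $\nu=0$. In particular, global minimizers exist and have zero excess.

Let $(m,\alpha)$ and $(m',\alpha')$ be two global minimizers. Fix a block $I_j$, and let $P,P'$ represent them on it. Let $\mathcal N$ be the linear space of the smooth complex functions $f$ such that $\langle f,m_r-m'_r\rangle=0$ on $I_j$. By lemma 3.1 with $E=0$, all the $e_k$ belong to $\mathcal N$.

For smooth $f$ we have
$$\frac d{dr}\langle f,m_r-m_r'\rangle=\int\nabla f(x_r)\cdot q_r\,d(P-P')+\sum_k(B^k_r-B_j^k)\langle\nabla e_k\cdot\nabla f,m_r-m'_r\rangle .$$
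By lemma 6.1, the first term and the coefficients of the $B^k$ are Lipschitz in $r$. By lemma 3.2, if $f\in\mathcal N$, then $\nabla e_k\cdot\nabla f\in\mathcal N$. By (3.1) and lemma 3.3, $\mathcal N$ contains every $\chi_\ell$; thus $m=m'$. It follows that $\alpha=\alpha'$ almost everywhere for $m$, since otherwise $(m,\frac12(\alpha+\alpha'))$ would have a smaller action. Formula (6.1) is the integrated form of Newton's law, and point 1) is proven.

Point 2) follows from uniqueness, point 3) of proposition 2.3, (2.1) and (2.2).

We turn to point 3). By lemma 6.2, the drifts $\alpha^n$ are locally bounded, uniformly in $n$. Hence a subsequence of $\gamma^n=(m^n,\alpha^n)$ converges to an inviscid path $\gamma$, and
$$A_{s,t}(\gamma)\le\liminf A^{\nu_n}_{s,t}(\gamma^n)$$
on every interval. By uniqueness, it suffices to show that $\gamma$ is a minimizer on $[s,t]$.

Let $\tilde\gamma$ be an inviscid path with the same endpoints as $\gamma$, represented by a random curve $X$. Choose $\xi_n$ such that $X_s+\xi_n$ has law $m^n_s$ and $\mathbb E|\xi_n|\to0$, and let $\mathsf w$ be a Brownian motion independent of $X$ and $\xi_n$. By (c), the process
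$$X_r+\xi_n+\sqrt{2\nu_n}\,(\mathsf w_r-\mathsf w_s)$$
defines a path $\tilde\gamma^n$ for the viscosity $\nu_n$, which starts at $m^n_s$. Its final point $\tilde m_t^n$ tends to $m_t$, and $\limsup A^{\nu_n}_{s,t}(\tilde\gamma^n)\le A_{s,t}(\tilde\gamma)$ by (1.1).

Since $\gamma^n$ is a minimizer on $[s,t+1]$, lemma 1.3 on $[t,t+1]$ gives
$$A^{\nu_n}_{s,t}(\gamma^n)\le A^{\nu_n}_{s,t}(\tilde\gamma^n)+Kd_1(\tilde m^n_t,m^n_t),$$
where $K$ does not depend on $n$ by lemma 6.2. In the limit we get $A_{s,t}(\gamma)\le A_{s,t}(\tilde\gamma)$. ∎
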